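\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\se}{\mathsf{e}}

\title{\bf Equilibria of Ruijsenaars-Schneider Systems and\\
Recurrence Relations for All Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the classical root systems, the equilibrium positions of the
trigonometric Ruijsenaars-Schneider systems are the zeros of polynomials
obeying a three-term recurrence. We determine the equilibrium for every
reduced irreducible crystallographic root system and all positive couplings,
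in both the twisted and the untwisted model. The three-term recurrence is
replaced by a recurrence on the Weyl group, with explicit coefficients
depending on the heights of the roots. The equilibrium polynomial of any Weyl
orbit of weights is then the characteristic polynomial of an explicit matrix.
For the short roots of $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ this matrix is
given by one formula containing three constants. The $G_2$ and $E_6$
polynomials are also obtained in closed form. In the small coupling limit we
get exact formulas for the exceptional Sutherland polynomials, which Odake and
Sasaki had found by numerical fitting.
\end{abstract}

\section{Introduction}

When a multi-particle quantum system is exactly solvable, the equilibrium of
its classical counterpart often has an exact algebraic description. For the
Calogero and Sutherland systems of classical type it is supplied by the
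Hermite, Laguerre and Jacobi polynomials \cite{cs}. Following numerical work
of Ragnisco and Sasaki \cite{rs}, Odake and Sasaki \cite{os04} found the
corresponding description of the Ruijsenaars-Schneider (R-S) systems. They
turned the equilibrium conditions into a functional equation and solved it by
a three-term recurrence. In the trigonometric case the solutions are special
Askey-Wilson polynomials. The general $BC$ system with five couplings was then
treated by van Diejen \cite{vd} and by Odake and Sasaki \cite{os05}, and
bounds on the positions were derived by van Diejen and Emsiz \cite{vde19}.

All these results concern the classical root systems, for which the
coordinates of the particles can be collected into a polynomial in one
variable satisfying a difference equation. No such equation is known for the
exceptional root systems. Even for the undeformed Sutherland systems, the
exceptional polynomials of \cite{os02} were obtained by fitting rational
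coefficients to numerical equilibria, with 2048 digits in the case of $E_8$.
We know of no determination of the equilibria of the exceptional trigonometric
R-S systems.

Here we solve this problem by one method for all root systems. For every
dominant weight $\lambda$ we construct an explicit matrix $L_\lambda$ such
that the equilibrium position $\bar q$ satisfies
\begin{equation}
 \Pi_\lambda(z):=\prod_{\mu\in W\lambda}\bigl(z-e^{2i\mu\cdot\bar q}\bigr)
 =\det(z-L_\lambda),
 \label{main}
\end{equation}
where $W$ is the Weyl group. For the short roots of $B_r$ this is a
tridiagonal determinant, as one expects from \cite{os04}.

The tool is Cherednik's double affine Hecke algebra \cite{che,mac} with its
quantum parameter set to one. Van Diejen, Emsiz and Zurri\'an
\cite{vde12,vdez} used this specialisation for lattice models, whose Bethe
equations contain an integer level; the equilibrium conditions are formally
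those of level zero. Our matrices are of Young's seminormal type, as in Ram
\cite{ram}, and their products are sums over alcove walks, as in Yip's product
formulas for Macdonald polynomials \cite{yip}. The new step is to confine the
walks to one fundamental cell of the weight lattice, and to prove that the
spectrum of the resulting finite matrices is the R-S equilibrium.

The plan is the following. Section 2 introduces the models and derives a
functional equation. Section 3 contains the recurrence and the main result,
Theorem \ref{thm:main}. Section 4 gives the explicit formulas for the
exceptional root systems, and section 5 has a summary and comments. The
recurrence is proved in Appendix A and the formula for the exceptional
matrices in Appendix B.

\section{Potentials and Equations for the Equilibrium}

Let $\Delta\subset\mathbb R^r$ be a reduced irreducible crystallographic root
system with simple roots $\alpha_1,\dots,\alpha_r$, weight lattice $P$ and
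dominant short root $\vt$. In the simply laced case all roots are called
short. There are two types of model,
\[
 \text{untwisted}:\ \alpha'=\alpha^\vee,\ \ \hat\alpha=\alpha;\qquad
 \text{twisted}:\ \alpha'=\alpha,\ \ \hat\alpha=\alpha^\vee .
\]
The vectors $\alpha'$ form a root system $\Delta'$ with coroots $\hat\alpha$
and root lattice $Q'$. Let $\theta\in\Delta$ be the highest root in the
untwisted case and $\vt$ in the twisted case. Then $\theta'$ is the dominant
short root of $\Delta'$, so that
\begin{equation}
 \theta'\cdot\hat\theta=2,\qquad
 \theta'\cdot\hat\alpha\in\{0,1\}\quad(\alpha>0,\ \alpha\ne\theta).
 \label{theta}
\end{equation}
The couplings $g_\alpha>0$ depend only on the length of $\alpha$. We put
$t_\alpha=e^{-2g_\alpha}$ and $t_j=t_{\alpha_j}$.

\subsection{Ruijsenaars-Macdonald Systems}

Let $\kappa$ be $\theta'$ or a minuscule weight of $\Delta'$. The symmetrised
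classical limit of Macdonald's difference operator \cite{mac0} is the
Hamiltonian
\begin{align}
 H(p,q)&=\sum_{\mu\in W\kappa}
 \Bigl(\cosh(\mu\cdot p)\,|V_\mu(q)|-\mathrm{Re}\,V_\mu(q)\Bigr),\\
 V_\mu(q)&=\prod_{\alpha\in\Delta,\ \mu\cdot\hat\alpha>0}
 \bigl(1-i\tanh g_\alpha\cot(\alpha\cdot q)\bigr)^{\mu\cdot\hat\alpha}.
\end{align}
The position $q$ lies in the alcove $0<\alpha\cdot q<\pi$ ($\alpha>0$). For
the classical root systems the choice $\kappa=e_1$ gives the trigonometric
models of \cite{os04}, up to normalisation: $A$ (in the centre of mass frame),
$D$, the twisted models $B$, $C$ and the untwisted models $B'$, $C'$.

Clearly $H\ge0$. As in \cite{os04,vd}, an \emph{equilibrium} is a point where
$H=0$, that is,
\begin{equation}
 p=0,\qquad V_\mu(q)>0\quad(\mu\in W\kappa).
\end{equation}

\subsection{Bethe Ansatz-like Equations}

Let $\eta_\alpha(z)$ be the continuous odd branch of
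$\arctan(\coth g_\alpha\tan z)$. It is strictly increasing, and
$\eta_\alpha(z+\pi)=\eta_\alpha(z)+\pi$. In the alcove an argument of
$V_\mu(q)$ is $\mu\cdot G(q)$, where
\begin{equation}
 G(q)=\sum_{\alpha>0}\hat\alpha\,
 \Bigl(\eta_\alpha(\alpha\cdot q)-\frac\pi2\Bigr).
\end{equation}
The existence of an equilibrium follows from a familiar convexity argument
(compare \cite{vde12,vde19}).

\begin{prop}
The map $G$ has exactly one zero $\bar q\in\mathbb R^r$. It lies in the
alcove, and hence it is an equilibrium position.
\end{prop}

\begin{proof}
The map $G$ is the gradient of a strictly convex function of quadratic growth,
so it has exactly one zero. For a root $\beta$ put
$n_\alpha=\beta'\cdot\hat\alpha$. The involution $\alpha\mapsto-s_\beta\alpha$
preserves $n_\alpha$, and $\alpha-s_\beta\alpha=(\alpha\cdot\beta^\vee)\beta$.
For $n_\alpha>0$ let
$Z_\alpha=\eta_\alpha(\alpha\cdot\bar q)+\eta_\alpha(-s_\beta\alpha\cdot\bar q)$.

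If $\beta$ is simple, then $\sum_{\alpha>0}n_\alpha=2$, and
$\beta'\cdot G(\bar q)=0$ reads $\sum_{n_\alpha>0}n_\alpha Z_\alpha=2\pi$.
This excludes $\beta\cdot\bar q\le0$, which would make every $Z_\alpha\le0$.

If $\beta$ is the highest root, the equation reads
$\sum_{n_\alpha>0}n_\alpha(Z_\alpha-\pi)=0$. This excludes
$\beta\cdot\bar q\ge\pi$, which would give
$Z_\alpha\ge(\alpha\cdot\beta^\vee)\pi\ge\pi$ and $Z_\beta\ge2\pi$.
\end{proof}

Introduce the variables $x^\lambda=e^{-2i\lambda\cdot q}$ ($\lambda\in P$) and
the functions
\[
 u_\alpha(x)=\frac{1-t_\alpha x^\alpha}{1-x^\alpha}
 =\frac{1+t_\alpha}2\bigl(1-i\tanh g_\alpha\cot(\alpha\cdot q)\bigr),\qquad
 S_t(z)=\frac{1-tz}{t-z}.
\]
Note that $u_\alpha/u_{-\alpha}=S_{t_\alpha}(x^\alpha)$. At an equilibrium
$V_\mu=V_\mu^*$ for $\mu\in W\kappa$, and the lattice spanned by $W\kappa$
contains $Q'$. Every equilibrium therefore solves
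\begin{equation}
 \prod_{\alpha>0}S_{t_\alpha}(x^\alpha)^{\mu\cdot\hat\alpha}=1
 \qquad(\mu\in Q').
 \label{bethe}
\end{equation}
This system is $W$-invariant, because $S_t(z^{-1})=S_t(z)^{-1}$. We also allow
complex solutions $x\in\mathrm{Hom}(P,\mathbb C^*)$, and call them
\emph{regular} if $x^\alpha\ne1,t_\alpha$ for all $\alpha\in\Delta$.

The point $\bar x$ corresponding to $\bar q$ is regular. The affine Weyl group
permutes the alcoves simply transitively. Hence the orbit $W\bar x$ has $|W|$
points, and no point of the alcove other than $\bar q$ is mapped into it.

\subsection{Functional Equation}

Let $\rho=\prod_{\alpha>0}u_{-\alpha}$. The sum $\sum_{w}w\rho$ is a positive
constant $W(t)$, the Poincar\'e polynomial \cite{mac}. Given a regular
solution $x$ of \eqref{bethe}, define for Laurent polynomials
$f\in\mathbb C[P]$
\begin{equation}
 \av f=\frac1{W(t)}\sum_{w\in W}(\rho f)(wx),\qquad
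 D_\alpha f=t_\alpha f+u_\alpha\,(s_\alpha f-f).
\end{equation}
If $f$ is $W$-invariant then $\av f=f(x)$. The next statement plays the part
of the functional equations of \cite{os04}.

\begin{prop}\label{prop:feq}
Let $\alpha\in\{\alpha_1,\dots,\alpha_r,-\theta\}$. Then $\rho u_\alpha$ is
$s_\alpha$-invariant on the orbit $Wx$. Consequently
\begin{equation}
 \av{(D_\alpha f)h}=\av{fD_\alpha h},\qquad \av{D_\alpha f}=t_\alpha\av f .
 \label{feq}
\end{equation}
\end{prop}

\begin{proof}
For a simple root the invariance holds identically. For $\alpha=-\theta$ we
have
\[
 \frac{s_\theta(\rho u_{-\theta})}{\rho u_{-\theta}}
 =\frac{u_\theta}{u_{-\theta}}
 \prod_{\beta>0,\ \beta\cdot\theta>0}\frac{u_\beta}{u_{-\beta}} .
\]
By \eqref{theta} this is the left side of \eqref{bethe} for $\mu=\theta'$. The
first identity in \eqref{feq} follows by replacing $w$ with $s_\alpha w$ in
the sum, and the second is the case $h=1$.
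\end{proof}

\section{Recurrence Relations and Equilibrium Polynomials}

\subsection{Recurrence on the Weyl Group}

For a root $\gamma$ write $\gamma'=\sum_jn_j\alpha_j'$ and define
\begin{equation}
 y_\gamma=\prod_{j=1}^rt_j^{\,n_j},\qquad
 c_\gamma=\frac{t_\gamma-y_\gamma}{1-y_\gamma}.
 \label{cdef}
\end{equation}
In the simply laced case $y_\gamma=t^{\mathrm{ht}\,\gamma}$. We have
$c_\gamma+c_{-\gamma}=1+t_\gamma$. If $\gamma>0$ then $y_\gamma<1$ and
$c_{-\gamma}>0$. If $\gamma$ is simple then $c_\gamma=0$.

The group $\widehat W=P\rtimes W$ acts on the alcoves cut out by the walls
$\xi\cdot\gamma^\vee\in\mathbb Z$. We write $\tau_\lambda$ for the translation
by $\lambda$, and $\bar v\in W$ for the linear part of $v\in\widehat W$. The
fundamental alcove is
$\cC=\{\xi\,|\,0<\xi\cdot\gamma^\vee<1\text{ for all }\gamma>0\}$, and the
length $\ell(v)$ is the number of walls separating $\cC$ from $v\cC$. The
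group is generated by $s_1,\dots,s_r$, by $s_0=\tau_\vt s_\vt$ and by the
elements $\omega$ of length zero. We set $\alpha_0=-\vt$ and $t_0=t_\vt$.

The \emph{box} is the region $0<\xi\cdot\alpha_j^\vee<1$ ($1\le j\le r$). Let
$\cB$ be the set of $v\in\widehat W$ for which $v\cC$ lies in the box. The box
is a fundamental cell of $P$, so $v\mapsto\bar v$ is a bijection $\cB\to W$.
For $v\in\cB$ let $R(\bar v)$ be the list of positive roots normal to the
walls separating $\cC$ from $v\cC$, with one entry for each wall.

Define matrices $M_0,\dots,M_r$ and $M_\omega$, acting on functions $F$ on
$W$, by
\begin{equation}
 (M_jF)(w)=
 \begin{cases}
 -F(w)&\text{if $-w\alpha_j\in\{\alpha_1,\dots,\alpha_r\}$},\\
 t_jF(w)+c_{w\alpha_j}\bigl(F(w\bar s_j)-F(w)\bigr)&\text{otherwise},
 \end{cases}
 \label{Mdef}
\end{equation}
and $(M_\omega F)(w)=F(w\bar\omega)$. Each row has at most two non-zero
entries. For a dominant weight $\lambda$ take a reduced expression
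$\tau_\lambda=s_{j_1}\cdots s_{j_\ell}\,\omega$ and put
\begin{equation}
 X_\lambda=(t_{j_1}\cdots t_{j_\ell})^{-1/2}\,
 M_{j_1}\cdots M_{j_\ell}M_\omega .
 \label{Xdef}
\end{equation}

\begin{thm}\label{thm:rec}
There is a column vector $E=(E_w)_{w\in W}$ of Laurent polynomials, with
$E_1=1$ and with coefficients rational in the $t_\alpha^{1/2}$, such that at
every regular solution $x$ of \eqref{bethe}
\begin{align}
 x^{-\lambda}E(x)&=X_\lambda E(x)\qquad(\lambda\text{ dominant}),
 \label{rec}\\
 (D_{\alpha_j}E)(x)&=M_jE(x)\qquad(1\le j\le r).
 \label{rec2}
\end{align}
If $\star$ denotes inversion of all $x^\lambda$ and $t_\alpha^{1/2}$, then
\begin{equation}
 \av{E_wE_{w'}^\star}=\delta_{w,w'}
 \prod_{\gamma\in R(w)}\frac{c_\gamma}{c_{-\gamma}} .
 \label{orth}
\end{equation}
\end{thm}

The proof is in Appendix A.

\subsection{Determinant Formula}

For $w\in W$ and a weight $\mu$ define subsets of $\{1,\dots,r\}$ by
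\[
 I(w)=\{j\,|\,w^{-1}\alpha_j<0\},\qquad I(\mu)=\{j\,|\,\mu\cdot\alpha_j<0\}.
\]
Let $\lambda$ be dominant, with stabiliser $W_\lambda$. For $\mu\in W\lambda$
let $w_\mu$ be the shortest element with $w_\mu\lambda=\mu$. Then
$I(w)\supseteq I(w\lambda)$ for all $w$, and $I(w_\mu)=I(\mu)$. We define a
matrix indexed by $W\lambda$:
\begin{equation}
 L_\lambda(\mu,\nu)=\sum_{w\lambda=\nu,\ I(w)=I(\nu)}X_\lambda(w_\mu,w).
 \label{Ldef}
\end{equation}

\begin{thm}\label{thm:main}
For every $\Delta$, for both types and for all positive couplings, the
following hold.
\begin{itemize}
\item[\rm(i)] The matrices $X_\lambda$ are simultaneously diagonalisable, with
joint eigenvalues $e^{2iw\lambda\cdot\bar q}$, $w\in W$.
\item[\rm(ii)] The regular complex solutions of \eqref{bethe} form the single
orbit $W\bar x$. In particular $\bar q$ is the only equilibrium position.
\item[\rm(iii)] $\Pi_\lambda(z)=\det(z-L_\lambda)$ for every dominant weight
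$\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{rec} and $E_1=1$, each regular solution $x$ gives a non-zero joint
eigenvector $E(x)$. Different $x$ give different joint eigenvalues, because
the dominant weights generate $P$. The orbit $W\bar x$ already supplies $|W|$
of them, which is the size of the matrices. This proves (i) and (ii).

For (iii) let $J=\{j\ge1\,|\,\lambda\cdot\alpha_j=0\}$ and
\[
 U=\{F\,|\,M_jF=t_jF\text{ for all }j\in J\}.
\]
For each $W_\lambda$-orbit $O\subset W\bar x$ put
$F_O=\sum_{x\in O}\rho(x)E(x)$. By \eqref{rec2} and the invariance of
$\rho u_{\alpha_j}$, these vectors lie in $U$. There are $|W\lambda|$ of them.
They are linearly independent eigenvectors of $X_\lambda$, with the
eigenvalues $e^{2i\mu\cdot\bar q}$, $\mu\in W\lambda$.

Next let $\chi_\mu$ be the indicator function of
$\{w\,|\,w\lambda=\mu,\ I(w)=I(\mu)\}$. We claim that every $F\in U$ equals
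$\sum_\mu F(w_\mu)\chi_\mu$, and argue by induction on $\ell(w)$. Suppose
$w\lambda=\mu$ and $w\ne w_\mu$. Write $w=w's_j$ with $j\in J$ and
$\gamma=w'\alpha_j>0$.

If $\gamma$ is simple, then $I(w)\supsetneq I(w')\supseteq I(\mu)$, and the
first line of \eqref{Mdef} gives $F(w)=0$. Otherwise $I(w)=I(w')$, and the
second line gives $F(w)=F(w')$, since $c_{-\gamma}\ne0$. This proves the
claim.

Comparing dimensions, both $\{F_O\}$ and $\{\chi_\mu\}$ are bases of $U$. The
matrix of $X_\lambda$ in the second basis is \eqref{Ldef}.
\end{proof}

The orbit sums of the fundamental weights $\varpi_j$ generate the ring of
invariants. Thus the $r$ explicit numbers
$\sum_{\mu\in W\varpi_j}e^{2i\mu\cdot\bar q}=\mathrm{tr}\,L_{\varpi_j}$
determine the equilibrium completely. The theorem also shows that every
coefficient of $\Pi_\lambda$ is a polynomial with \emph{integer} coefficients
in the $t_\alpha^{\pm1/2}$ and the $(1-y_\gamma)^{-1}$.

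\subsection{Sutherland Limit}

In the untwisted model replace $g_\alpha$ by $\epsilon g_\alpha$. For $q$ in
the alcove, $G(q)/\epsilon$ is analytic at $\epsilon=0$, where it equals
$-\sum_{\alpha>0}g_\alpha\,\alpha\cot(\alpha\cdot q)$. The zero of this map is
the Sutherland equilibrium, and the Jacobian there is positive definite. By
the implicit function theorem $\bar q$ tends to this point. So \eqref{main}
holds for all the Sutherland systems, after the substitutions
\begin{equation}
 t_j\to1,\qquad c_\gamma\to1-\frac{g_\gamma}{\sum_jn_jg_{\alpha_j}} .
 \label{suth}
\end{equation}
In the simply laced case $c_\gamma\to1-1/\mathrm{ht}\,\gamma$. The polynomials
then have rational coefficients, whose denominators contain only primes
smaller than the Coxeter number. For $E_8$ these are the primes up to $29$.

\section{Polynomials for the Exceptional Root Systems}

In this section $t$ and $l$ are the values of $t_\alpha$ on the short and the
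long roots. We write $\Pi_S=\Pi_\vt$ and $\Pi_L$ for the polynomials of the
short and the long roots.

\subsection{The Short Roots}

Let $\Delta$ still be arbitrary. We have $\tau_\vt=s_0s_\vt$, with the lengths
adding. Let $M_{s_\vt}$ be the product of the $M_j$ along a reduced word for
$s_\vt$. The $M_j$ satisfy the braid relations (Appendix A), so $M_0$ and
$M_{s_\vt}$ commute with $M_j$ whenever $\alpha_j\cdot\vt=0$. They therefore
preserve the space $U$ belonging to $\lambda=\vt$. Let $B$ and $A$ be their
matrices in the basis $\{\chi_\mu\}$. Then
\begin{equation}
 \Pi_S(z)=\det\bigl(z-e^\Gamma BA\bigr),\qquad
 \Gamma=\sum_{\alpha>0}g_\alpha\,\vt\cdot\alpha^\vee .
 \label{BA}
\end{equation}
Since $w_\mu\alpha_0=-\mu$ and $w_\mu s_\vt=w_{-\mu}$, the matrix $B$ acts on
functions of the short roots by
\begin{equation}
 (Bf)(\mu)=
 \begin{cases}
 -f(\mu)&\text{if $\mu$ is simple},\\
 tf(\mu)+c_{-\mu}\bigl(f(-\mu)-f(\mu)\bigr)&\text{otherwise}.
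 \end{cases}
\end{equation}
The matrices $M_1,\dots,M_r$ connect only elements with the same set $I(w)$.
Hence $A$ is block diagonal, a \emph{block} being a class of short roots with
the same $I(\mu)$. The root $\vt$ is a block by itself, and
$A(\vt,\vt)=e^{-2\Gamma}/t$.

For $B_r$ the blocks are $\{e_1\}$, $\{-e_j,e_{j+1}\}$ and $\{-e_r\}$. In the
order $e_1,-e_1,e_2,-e_2,\dots$ the matrix $zB^{-1}-e^\Gamma A$ is
tridiagonal, so its determinant is computed by a three-term recurrence. A
factorisation of this shape is known for the Jacobi ensembles from Killip and
Nenciu \cite{kn}.

We now give $A$ for the exceptional root systems. For two weights put
\begin{equation}
 C(\mu,\nu)=\prod_{\gamma\in\Delta,\ \gamma\cdot\mu=0,\ \gamma\cdot\nu<0}
 c_\gamma .
\end{equation}
For $a=0,1$ and short roots $\mu_1,\mu_2$ in the same block define
\begin{equation}
 K_a(\mu_1,\mu_2)=\sum_\nu C(\mu_1,\nu)\,C(\nu,\mu_2).
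 \label{Kdef}
\end{equation}
The sum is over all $\nu$ such that $\nu-\mu_1$ and $\nu-\mu_2$ are short
roots and $(\nu-\mu_1)\cdot\mu_1^\vee=a$. The entries between different blocks
are zero.

With $[j]=1+t+\dots+t^{j-1}$ we introduce the constants below. The last
column is needed only in the proof.
\[
\begin{array}{c|ccc|c}
 &n&k&m&d\\ \hline
 G_2&1+l&0&1&\\
 F_4&(1+t)(1+tl)(1+tl^2)&1+l+l^2&(1+t)(1+tl)&t^2l\\
 E_6&(1+t^2)(1+t^3)[5]&(1+t+t^2)[3]&(1+t^2)[3]&t^4\\
 E_7&(1+t^3)(1+t^5)[8]&(1+t^2+t^4)[5]&(1+t^3)[4]&t^6\\
 E_8&(1+t^5)(1+t^9)[14]&(1+t^4+t^8)[9]&(1+t^5)[6]&t^{10}
\end{array}
\]

\begin{thm}\label{thm:A}
Let $\Delta$ be exceptional, and put $N=K_1-n$ and $N_0=K_0-kN-nk/m$. On every
block other than $\{\vt\}$ the matrix $A$ in \eqref{BA} is
\begin{equation}
 A=tn-1+(t-2+t^2k)N-N^2+(m-1)N_0 .
 \label{Aform}
\end{equation}
\end{thm}

The proof is in Appendix B. The formula is the same for the twisted and the
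untwisted model; only the $y_\gamma$ differ. For $E_8$ it expresses the
equilibrium polynomial as the $240\times240$ determinant $\det(z-t^{-29}BA)$.

\subsection{$G_2$}

Here \eqref{feq} gives the coefficients directly. The method is similar to
Ion's computation of Fourier coefficients of the Cherednik kernel \cite{ion}.
For $\alpha\in\{\alpha_1,\alpha_2,-\theta\}$ and $\mu\cdot\alpha^\vee\ge1$,
equation \eqref{feq} with $f=x^\mu$ reads
\begin{equation}
 \av{x^{s_\alpha\mu}}=t_\alpha\av{x^\mu}
 +(t_\alpha-1)\sum_{0<j<\mu\cdot\alpha^\vee}\av{x^{\mu-j\alpha}} .
 \label{str}
\end{equation}
Let $\alpha_1$ be short. Taking $\alpha=\alpha_1,\alpha_2$, we find the
following values of $\av{x^\mu}$ on the roots, in order of decreasing height:
\begin{align*}
 \text{short}:&\quad a,\ \ ta,\ \ tla,\ \ a',\ \ la',\ \ tla',\\
 \text{long}:&\quad b,\ \ lb,\ \ tlb+(t^2-1)a,\ \ b',\ \
 tb'+(t^2-1)la',\ \ tlb'+(t^2-1)l^2a',
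\end{align*}
where
\begin{equation}
 a'=t^2la+t-1,\qquad b'=tl^2b+(t^2-1)la+l-1 .
\end{equation}

Now take $\alpha=-\theta$. In the untwisted model $\mu=-\alpha_1-\alpha_2$ and
$\mu=-\alpha_2$ give $a=l^2a'$ and $b=b'$. In the twisted model
$\mu=-\alpha_1$ and $\mu=-3\alpha_1-\alpha_2$ give $a=a'$ and
$b=t^2b'+(t^2-1)(1+tl)a$. Therefore
\begin{align}
 \text{untwisted}:&\quad a=\frac{l^2(t-1)}{1-t^2l^3},\qquad
 b=\frac{l-1+(t^2-1)la}{1-tl^2},\\
 \text{twisted}:&\quad a=\frac{t-1}{1-t^2l},\qquad
 b=\frac{t^2(l-1)+(t^2-1)(1+tl+t^2l)a}{1-t^3l^2}.
\end{align}
Adding up each list, we obtain the sums of $e^{2i\mu\cdot\bar q}$ over the
short and the long roots:
\begin{align}
 \sigma_S&=(1+t+tl)a+(1+l+tl)a',\\
 \sigma_L&=(1+l+tl)b+(1+t+tl)b'+(t^2-1)\bigl(a+l(1+l)a'\bigr).
\end{align}

The short roots are $\pm\beta_1,\pm\beta_2,\pm\beta_3$ with
$\beta_1+\beta_2+\beta_3=0$, and the long roots are the differences of the
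$\beta_j$. Expanding the product, with $\zeta=z+z^{-1}$, gives
\begin{equation}
 z^{-3}\Pi_S(z)=\zeta^3-\sigma_S\zeta^2+(\sigma_S+\sigma_L)\zeta
 -\sigma_S^2+2\sigma_S+2\sigma_L+4 .
 \label{G2}
\end{equation}
The polynomial $\Pi_L$ is obtained from \eqref{G2} by the replacement
\[
 (\sigma_S,\sigma_L)\to
 (\sigma_L,\ \sigma_S^3-3\sigma_S\sigma_L-9\sigma_S-6\sigma_L-12).
\]
The second entry is the orbit sum of $3\vt$, found from \eqref{G2} by Newton's
identities.

To illustrate Theorem \ref{thm:A}, take the twisted model with $t=l\to1$, so
that $c_\gamma=1-1/\mathrm{ht}\,\gamma$. On the blocks
$(\alpha_1+\alpha_2,-\alpha_1,-\vt)$ and $(-\alpha_1-\alpha_2,\alpha_1)$ we
find
\[
 N=\begin{pmatrix}-1&1/2&0\\8/5&0&2/5\\0&3&-1\end{pmatrix},\qquad
 N=\begin{pmatrix}1/3&5/3\\8/15&-1/3\end{pmatrix},
\]
and $A=1-N-N^2$. Then $\mathrm{tr}\,BA=-2$, in agreement with
$\sigma_S=6a=-2$.

\subsection{$E_6$ and $E_7$}

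For these two root systems the polynomials factorise, as a consequence of
folding identities. We use the relations
\begin{equation}
 \prod_{\upsilon^j=1}S_t(\upsilon z)=S_{t^j}(z^j)\qquad(j=2,3).
 \label{Sfold}
\end{equation}
We also use that $\bar x$ satisfies \eqref{bethe} for all \emph{weights} $\mu$
of $\Delta'$, because $G(\bar q)=0$.

\paragraph{$E_6$ :}
There are three orthogonal subsystems $A_2$. Let $\varepsilon_a$,
$\varepsilon'_b$, $\varepsilon''_c$ be the weights of their three-dimensional
representations, chosen so that the remaining roots are
$\pm(\varepsilon_a+\varepsilon'_b+\varepsilon''_c)$. The vectors
$\varepsilon_a-\varepsilon_b$ ($a\ne b$) and $\pm3\varepsilon_a$ form a system
$G_2$ in the first plane. Let $q$ have as its first component the untwisted
$G_2$ equilibrium with $l=t^3$. Let its other two components be the $A_2$
equilibrium, at which the $x^{\varepsilon'_b}$ and the $x^{\varepsilon''_c}$
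are the three cube roots of unity.

We check \eqref{bethe} at $q$. The components of $\mu\in Q'$ are weights of
$A_2$, so the second and third $A_2$ contribute $1$. For fixed $a$, the three
roots $\varepsilon_a+\varepsilon'_b+\varepsilon''_c$ with a given value of
$x^{\varepsilon'_b+\varepsilon''_c}$ add up to $3\varepsilon_a$. By
\eqref{Sfold}, the nine roots with this $a$ contribute
$S_{t^3}(x^{3\varepsilon_a})^{3\varepsilon_a\cdot\mu}$. What remains is the
$G_2$ equation for the first component of $\mu$, which lies in the coroot
lattice of $G_2$.

Thus $q$ gives a regular solution, and by Theorem \ref{thm:main}(ii) it lies
in $W\bar x$. The weights of $\mathbf{27}$ are $\varepsilon_a-\varepsilon'_b$,
$\varepsilon'_b-\varepsilon''_c$ and $\varepsilon''_c-\varepsilon_a$. We
obtain, with $l=t^3$ on the right,
\begin{align}
 \Pi^{E_6}_{\mathbf{27}}(z)&=(z^3-1)^3\,\Pi^{G_2}_L(z^3),\\
 \Pi^{E_6}_S(z)&=(z^2+z+1)^6\,\Pi^{G_2}_S(z)\,\Pi^{G_2}_L(z^3)^3 .
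\end{align}
Together with \eqref{G2} these are closed formulas.

\paragraph{$E_7$ :}
There is a subsystem $D_4\times A_1^3$, with $A_1$ roots $\pm2\varepsilon_a$.
The remaining roots are $\beta\pm\varepsilon_b\pm\varepsilon_c$, where $\beta$
is a weight of the $a$-th eight-dimensional representation of $D_4$ and
$\{a,b,c\}=\{1,2,3\}$. The roots of $D_4$ and the vectors $2\beta$ form a
system $F_4$, whose coroot lattice is the weight lattice of $D_4$.

Take the untwisted $F_4$ equilibrium with $l=t^2$, and put
$x^{\varepsilon_a}=i$. In \eqref{bethe} each $A_1$ contributes a power of
$S_t(-1)=1$. By \eqref{Sfold} the four roots belonging to $\beta$ contribute
$S_{t^2}(x^{2\beta})^{2\beta\cdot\mu}$. So this is again a regular solution.
The weights of $\mathbf{56}$ are $\beta\pm\varepsilon_a$ and
$\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$. We obtain, with $l=t^2$ on
the right,
\begin{align}
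 \Pi^{E_7}_{\mathbf{56}}(z)&=(z^2+1)^4\,\Pi^{F_4}_L(-z^2),\\
 \Pi^{E_7}_S(z)&=(z+1)^6\,\Pi^{F_4}_S(z)\,\Pi^{F_4}_L(z^2)^2 .
\end{align}

\section{Summary and Comments}

The equilibrium of the trigonometric R-S system of any reduced irreducible
crystallographic root system is given by the joint spectrum of the matrices
\eqref{Xdef}. Since the non-reduced case $BC_r$ was settled in \cite{vd,os05},
an exact description is now available for every crystallographic root system.
The functional equation, the recurrence, the orthogonality and the folding
identities of \cite{os04} have counterparts in \eqref{feq}, \eqref{rec},
\eqref{orth} and section 4.3. It was observed in \cite{os02} that the
exceptional polynomials themselves are not orthogonal polynomials. In our
description the orthogonality belongs to the components $E_w$ of the
eigenvectors.

For $F_4$, $E_7$ and $E_8$ the answer is an explicit determinant. We have not
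expanded these determinants, nor compared their limits \eqref{suth} term by
term with the tables of \cite{os02}. The rational models with a confining
potential are not treated here.

\appendix
\section{From the Functional Equation to the Recurrence}

We use the following facts about the polynomial representation of the double
affine Hecke algebra \cite{che,mac}. They are stated for both types in
\cite[\S2]{orsh}, in the subsections on duality, dual intertwiners and the
polynomial module. We take both lattices to be weight lattices, multiply the
generators $T_j$ there by $t_j^{1/2}$, and set the quantum parameter to one.

\begin{itemize}
\item[(a)] Put $T_j=D_{\alpha_j}$ for $1\le j\le r$. There are operators $T_0$
and $T_\omega$ on $\mathbb C[P]$ which, together with these, satisfy the braid
relations of $\widehat W$ and $(T_j-t_j)(T_j+1)=0$ for $0\le j\le r$. They are
products of monomials, of $T_1^{\pm1},\dots,T_r^{\pm1}$ and of the
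$t_\alpha^{\pm1/2}$. In the notation of \eqref{Xdef}, multiplication by
$x^{-\lambda}$ is
\begin{equation}
 x^{-\lambda}=(t_{j_1}\cdots t_{j_\ell})^{-1/2}\,
 T_\omega^{-1}T_{j_\ell}\cdots T_{j_1}.
 \label{bern}
\end{equation}
\item[(b)] There is an action $\mu\mapsto Y^\mu$ of the lattice $Q'$ on
$\mathbb C[P]$. Each $Y^\mu$ is a product of the operators
$(t_\alpha^{-1/2}D_\alpha)^{\pm1}$ with
$\alpha\in\{\alpha_1,\dots,\alpha_r,-\theta\}$, and $Y^{\gamma'}1=y_\gamma$.
\item[(c)] The intertwiners $\psi_j=T_j-(t_j-1)(1-Y^{-\alpha_j'})^{-1}$
($0\le j\le r$) and $\psi_\omega=T_\omega$ satisfy the braid relations. Their
product $\psi_v$ along a reduced word for $v\in\widehat W$ obeys
$\psi_vY^\mu=Y^{\bar v\mu}\psi_v$.
\end{itemize}

Since no $y_\gamma$ equals one, the polynomials $e_v=\psi_{v^{-1}}1$ are well
defined, and $Y^{\gamma'}e_v=y_{\bar v\gamma}e_v$. Those which are non-zero
are multiples of specialised nonsymmetric Macdonald polynomials.

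Put $\gamma=\bar v\alpha_j$. This root is normal to the common wall of $v\cC$
and $vs_j\cC$, and it points into $v\cC$. We have
$T_\omega^{-1}e_v=e_{v\omega}$ and
\begin{equation}
 T_je_v=(t_j-c_\gamma)e_v+
 \begin{cases}
 e_{vs_j}&\text{if }\ell(vs_j)>\ell(v),\\
 c_\gamma c_{-\gamma}\,e_{vs_j}&\text{if }\ell(vs_j)<\ell(v).
 \end{cases}
 \label{Te}
\end{equation}
The first case is the definition of $\psi_j$. The second follows from the
first and $(T_j-t_j+c_\gamma)(T_j-t_j+c_{-\gamma})=c_\gamma c_{-\gamma}$.

Let $\cN$ be the span of the $e_v$ with $v\notin\cB$. The first step is the
following.

\begin{prop}
The space $\cN$ is stable under all $T_j$ and $T_\omega$, and it is an ideal
of $\mathbb C[P]$.
\end{prop}

\begin{proof}
Stability under $T_\omega$ holds because $\omega\cC=\cC$. Suppose $v\notin\cB$
and $vs_j\in\cB$. Then the common wall bounds the box and separates $v\cC$
from $\cC$. So $\ell(vs_j)<\ell(v)$, and one of $\pm\gamma$ is simple. The
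coefficient $c_\gamma c_{-\gamma}$ in \eqref{Te} therefore vanishes. Hence
$\cN$ is stable under $T_j$, and by the quadratic relation under $T_j^{-1}$.
By \eqref{bern} it is stable under multiplication by every monomial.
\end{proof}

The second step is where the equilibrium conditions enter.

\begin{prop}\label{prop:van}
Every element of $\cN$ vanishes at every regular solution of \eqref{bethe}.
\end{prop}

\begin{proof}
We first show that $\av{e_v}=0$ for all $v\ne1$. By \eqref{feq}, the
functional $\av{\,\cdot\,}$ and the polynomial $1$ have the same eigenvalues
under the operators $D_\alpha$ occurring in (b). Hence
$\av{Y^{\gamma'}f}=y_\gamma\av f$. If $\bar v\ne1$, there is a root $\gamma>0$
with $\bar v\gamma<0$. Then $y_\gamma<1<y_{\bar v\gamma}$, and so
$\av{e_v}=0$.

Now let $v=\tau_\lambda$ with $\lambda\ne0$, and choose $j\ge1$ with
$\lambda\cdot\alpha_j\ne0$. The wall $\xi\cdot\alpha_j=0$ separates $\cC$ from
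one of $\cC\pm\lambda$. Thus $\ell(s_jv)<\ell(v)$ or $\ell(vs_j)<\ell(v)$. In
the first case $e_v=\psi_{v^{-1}s_j}\psi_j1=0$, because
$\psi_j1=c_{\alpha_j}=0$. In the second case
$e_v=(T_j-\mathrm{const})\,e_{vs_j}$. Then $\av{e_v}$ is a multiple of
$\av{e_{vs_j}}$, which vanishes by the previous paragraph.

Since $\cN$ is an ideal, we get $\av{fh}=0$ for all $f\in\cN$ and
$h\in\mathbb C[P]$. Laurent polynomials take arbitrary values on a finite set,
and $\rho\ne0$ on a regular orbit. So $f$ vanishes on the orbit.
\end{proof}

The third step is a normalisation. For $v\in\cB$ put
$E_{\bar v}=e_v\big/\prod_{\beta\in R(\bar v)}c_{-\beta}$.

\begin{prop}\label{prop:TM}
Modulo $\cN$ we have $T_jE\equiv M_jE$ for $0\le j\le r$, and
$T_\omega^{-1}E\equiv M_\omega E$.
\end{prop}

\begin{proof}
The second statement follows from $v\omega\cC=v\cC$. For the first, let
$v\in\cB$ and $\gamma=\bar v\alpha_j$. No wall normal to a simple root meets
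the open box, so $vs_j\notin\cB$ exactly when one of $\pm\gamma$ is simple. In
that case the last term of \eqref{Te} lies in $\cN$. The coefficient
$t_j-c_\gamma$ equals $t_j$ if $\gamma$ is simple and $-1$ if $-\gamma$ is
simple, in agreement with \eqref{Mdef}.

Let $vs_j\in\cB$. If $\ell(vs_j)>\ell(v)$, then $\gamma<0$, and
$R(\bar v\bar s_j)$ is $R(\bar v)$ with $-\gamma$ added. If
$\ell(vs_j)<\ell(v)$, then $\gamma>0$, and it is $R(\bar v)$ with one entry
$\gamma$ removed. In both cases \eqref{Te} becomes
\begin{equation}
 T_jE_{\bar v}=(t_j-c_\gamma)E_{\bar v}+c_\gamma E_{\bar v\bar s_j},
 \label{TE}
\end{equation}
which is the second line of \eqref{Mdef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Apply \eqref{bern} to $E$. The operators commute with constant matrices, so
Proposition \ref{prop:TM} gives $x^{-\lambda}E\equiv X_\lambda E$ modulo
$\cN$. Now \eqref{rec} and \eqref{rec2} follow from Proposition
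\ref{prop:van}.

For \eqref{orth} we adapt the usual argument for Macdonald polynomials
\cite{mac}. Put $(f,h)=\av{fh^\star}$. From the definition,
$(D_\alpha h)^\star=D_\alpha^{-1}h^\star$. By \eqref{feq} the operators
$D_\alpha$ in (b) preserve this form. So do the monomials and the scalars
$t_\alpha^{1/2}$, and hence all $T_j$, $T_\omega$ and $Y^\mu$. Distinct $E_w$
have distinct eigenvalues under the $Y^\mu$, so they are orthogonal.

For neighbours $w=\bar v$ and $w'=\bar v\bar s_j$ in the box, insert
\eqref{TE} into $(T_jE_w,E_{w'})=(E_w,T_j^{-1}E_{w'})$. Using
$c_{-\gamma}^\star=c_{-\gamma}/t_j$ we get
\[
 c_\gamma\,(E_{w'},E_{w'})=c_{-\gamma}\,(E_w,E_w).
\]
The box is convex, so a minimal gallery from $\cC$ to $v\cC$ stays inside it.
Following such a gallery from $(1,1)=1$ gives \eqref{orth}.
\end{proof}

The proof of Theorem \ref{thm:main}(i) shows that the $E_w$ are linearly
independent on $W\bar x$, and hence modulo $\cN$. By Proposition \ref{prop:TM}
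the $M_j$ inherit the braid relations from the $T_j$. This was used in
section 4.1.

\section{The Matrix $A$}

We prove Theorem \ref{thm:A} in three steps. The restriction of Hecke
operators to the invariants of a parabolic subgroup is the device used by
Chalykh to construct Lax matrices \cite{cha}. For equal parameters, relation
\eqref{square} below expresses known intersection numbers of geometries of Lie
type \cite{bcn}; we derive it for independent $t$ and $l$.

\paragraph{Removing the truncation :}
For $j\ge1$ define $\widetilde M_j$ by the second line of \eqref{Mdef} for all
$w$. These are the operators $D_{\alpha'_j}$ of the root system $\Delta'$,
restricted to the orbit of the point $x^{\gamma'}=y_\gamma^{-1}$. So
$T_j\mapsto\widetilde M_j$ defines a representation $\widetilde M$ of the
finite Hecke algebra $\mathcal H$.

An entry $\widetilde M_j(w,w')$ vanishes unless $I(w')\subseteq I(w)$, and
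$M_j$ is the part of $\widetilde M_j$ with $I(w')=I(w)$. The same then holds
for products of these matrices.

Let $\se\in\mathcal H$ be the idempotent proportional to
$\sum_{w\in W_\vt}T_w$. Its image consists of the functions $F(w)=f(w\vt)$. An
element $h$ commuting with $\se$ acts on $f$ by the matrix with entries
\[
 h(\mu,\nu)=\sum_{w\vt=\nu}\widetilde M(h)(w_\mu,w).
\]
A non-zero term requires $I(\nu)\subseteq I(w)\subseteq I(\mu)$. Hence these
matrices are block triangular, and passing to the diagonal blocks respects
products. In a diagonal block only the terms with $I(w)=I(\nu)$ occur. It
follows that $A$ is the block diagonal part of $T_{s_\vt}$.

\paragraph{Relations in the Hecke algebra :}
The module $\mathcal H\se$ has the basis $b_\beta=T_{w_\beta}\se$, with
$\beta$ short, and
\[
 T_jb_\beta=b_{s_j\beta},\qquad t_jb_\beta,\qquad
 (t_j-1)b_\beta+t_jb_{s_j\beta}
\]
according as $\beta\cdot\alpha_j$ is positive, zero or negative. Let the
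\emph{mass} $\mathrm m(\beta)$ be the product of the $t_j$ along a reduced
word for $w_\beta$. The mass of a set of roots is the sum of their masses.

For an exceptional root system each non-empty set
$\Sigma_a=\{\beta\text{ short}\,|\,\beta\cdot\vt^\vee=a\}$ is a single
$W_\vt$-orbit. Put $\sA_a=\sum_{\beta\in\Sigma_a}b_\beta$. Then $\sA_2=\se$
acts as the identity, $\sA_{-2}=T_{s_\vt}\se$, and
\begin{equation}
 \se\,b_\beta=\frac{\mathrm m(\beta)}{\mathrm m(\Sigma_a)}\,\sA_a
 \qquad(\beta\in\Sigma_a).
 \label{proj}
\end{equation}

Exactly one simple root $\alpha_*$ is not orthogonal to $\vt$. It is short,
and $\alpha_*\cdot\vt^\vee=1$. Let $\beta_a$ be the highest element of
$\Sigma_a$, so that $\beta_1=\vt-\alpha_*$ and $\beta_{-1}=-\alpha_*$. For
$a=0,1$ the weight $\lambda_a=\vt+\beta_a$ is dominant. The set
$\Theta_a=W_{\lambda_a}\vt$ consists of the short roots $\beta$ for which
$\lambda_a-\beta$ is a short root. We need the following data, which are read
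off from the lists of roots.
\begin{itemize}
\item $\mathrm m(\Sigma_1)=tn$ and
$\mathrm m(\Sigma_{-1})=n\,\mathrm m(-\alpha_*)$.
\item The parts of $\Sigma_1$ with $\beta\cdot\alpha_*^\vee=-1,0,1,2$ are
$\{\beta_1\}$ of mass $t$, a set $\Sigma'$ of mass $t^2k$, a set $\Sigma''$ of
mass $tdk$, and $\{\alpha_*\}$.
\item $\mathrm m(\beta_0)=t^2d$ and $\mathrm m(\Sigma_0)=t^2d\,nk/m$.
\item $\Theta_1=\{\vt,\beta_1\}$, and $\Theta_0$ consists of $\vt$, $\beta_0$
and a subset of $\Sigma_1$ of mass $tm$.
\end{itemize}
For $G_2$ the sets $\Sigma_0,\Sigma',\Sigma''$ are empty and
$\sA_0=K_0=0$. For $E_r$ the mass of $\beta$ is
$t^{\mathrm{ht}\,\vt-\mathrm{ht}\,\beta}$, divided by $t$ if $\beta<0$. For
$F_4$ the masses in $\Sigma_1$ are
\[
 t;\qquad t^2,\ t^2l,\ t^2l^2;\qquad t^3l,\ t^3l^2,\ t^3l^3;\qquad t^4l^3,
\]
of which $t,t^2,t^2l,t^3l$ belong to $\Theta_0$. Those in $\Sigma_0$ are
$t^4l,t^4l^2,t^4l^3,t^5l^3,t^5l^4,t^5l^5$.

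Let $s_*$ and $T_*$ be the generators attached to $\alpha_*$. By \eqref{proj},
$\sA_1=n\,\se T_*\se$. Moreover
\[
 T_*\sA_1=tb_\vt+(t-1)b_{\beta_1}+t\sum_{\beta\in\Sigma'}b_\beta
 +\sum_{\beta\in\Sigma''}b_{s_*\beta}+b_{-\alpha_*},
\]
where $s_*\Sigma''\subset\Sigma_0$ has mass $t^2dk$. Multiplying by $n\se$ and
using \eqref{proj} again gives
\begin{equation}
 \sA_1^2=tn+(t-1+t^2k)\sA_1+m\sA_0+\sA_{-1}.
 \label{square}
\end{equation}

For dominant $\lambda,\lambda'$ let $Z(\lambda,\lambda')$ be the sum of the
$T_v$ over the shortest coset representatives of
$W_\lambda/(W_\lambda\cap W_{\lambda'})$. Put
$\mathsf K_a=Z(\vt,\lambda_a)Z(\lambda_a,\vt)\,\se$. We have
$Z(\lambda_a,\vt)\se=\sum_{\beta\in\Theta_a}b_\beta$. On this element
$Z(\vt,\lambda_a)$ acts as $\se$ times the ratio of the Poincar\'e polynomials
of $W_\vt$ and $W_\vt\cap W_{\lambda_a}$. This ratio is
$\mathrm m(\Sigma_a)/\mathrm m(\beta_a)$, so \eqref{proj} yields
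\begin{equation}
 \mathsf K_1=n+\sA_1,\qquad \mathsf K_0=\frac{nk}m+k\sA_1+\sA_0 .
 \label{KA}
\end{equation}

\paragraph{Matrix elements :}
The formula for the Hecke symmetriser \cite[\S5.5]{mac} reads
\[
 \sum_{v\in W_\lambda}\bigl(\widetilde M(T_v)F\bigr)(w)
 =\sum_{v\in W_\lambda}F(wv)
 \prod_{\alpha>0,\ \alpha\cdot\lambda=0}c_{-wv\alpha}.
\]
Take $F(w)=f(w\lambda')$. On the right, the factors with
$\alpha\cdot\lambda'=0$ sum over each coset of $W_\lambda\cap W_{\lambda'}$ to
the Poincar\'e polynomial of this group. Dividing by it, we see that
$Z(\lambda,\lambda')$ sends $f$ to the function
\[
 \mu=w\lambda\ \longmapsto\ \sum_{\nu\in wW_\lambda\lambda'}C(\mu,\nu)f(\nu).
\]
Applying this twice shows that the block diagonal part of $\mathsf K_a$ is the
matrix $K_a$ of \eqref{Kdef}. By \eqref{KA} the block diagonal parts of
$\sA_1$ and $\sA_0$ are $N$ and $N_0$.

Finally, $\sum_a\sA_a=Z(0,\vt)\se$ has the entries $C(0,\nu)$. If $\nu\ne\vt$,
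this product contains a factor $c_{\alpha_j}=0$. On every diagonal block other
than $\{\vt\}$ we therefore have
\[
 \sA_{-2}=-1-\sA_1-\sA_0-\sA_{-1}.
\]
Eliminating $\sA_{-1}$ by \eqref{square} gives \eqref{Aform}. \qed

\end{document}
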